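\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\W}{\mathbf{W}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A potential criterion for continuity]{A potential criterion for the continuity of mappings of generalized finite distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C65; Secondary 35R45, 31C45}
\keywords{Quasiregular mappings, continuity, differential inclusions, nonlinear potentials}

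\begin{abstract}
We determine, in every dimension $n\ge2$, the functions $\Sigma\in L^1_\loc$ for which all $W^{1,n}_\loc$-solutions of
\[|Df(x)|^n\le K(x)J_f(x)+\Sigma(x)\]
with bounded $K$ are continuous. The condition is that, for each $q<n$, the potential $\int_0^r(\fint_{B(x,t)}\Sigma^{q/n})^{1/q}\,dt$ tends to zero with $r$, locally uniformly in $x$. This answers the continuity problem of Dole\v zalov\'a, Kangasniemi and Onninen for the class of bounded distortions by a condition on the function $\Sigma$ itself. Necessity rests on a quantitative analogue of Uy's theorem for quasiregular mappings in space. We also show that the potential with $q=n$ gives continuity when $\exp(\lambda K)\in L^1_\loc$ for some $\lambda>0$. For such $K$ and $\Sigma\in L\log^\mu L$, we obtain the sharp threshold $\mu>n$ and the sharp exponent in the modulus of continuity.
\end{abstract}

\maketitle

\section{Introduction}

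Let $\Omega\subset\R^n$ be a domain, $n\ge2$, and let $K\colon\Omega\to[1,\infty)$ and $\Sigma\colon\Omega\to[0,\infty)$ be measurable. For $f\in W^{1,n}_\loc(\Omega,\R^n)$ we write $Df\in\cM_n(K,\Sigma)$ if
\begin{equation}\label{eq:main}
|Df(x)|^n\le K(x)J_f(x)+\Sigma(x)\qquad\text{for a.e. }x\in\Omega,
\end{equation}
where $|Df|$ is the operator norm and $J_f=\det Df$. Dole\v zalov\'a, Kangasniemi and Onninen \cite[Problem 1.1]{DKO} asked for a necessary and sufficient condition on $K$ and $\Sigma$ under which every such $f$ has a continuous representative.

Their main theorem \cite[Theorem 1.2]{DKO} gives continuity when $K\in L^\infty_\loc$ and $\Sigma\log^\mu(e+\Sigma)\in L^1_\loc$ with $\mu>n-1$, and this range of $\mu$ is optimal. Kangasniemi and Onninen \cite{KO} later proved continuity for $K\in L^p_\loc$ and $\Sigma/K\in L^q_\loc$ with $1/p+1/q<1$, as conjectured in \cite{DKO}. For constant $K$, sharp bounds for the rearrangement of $|Df|$ in terms of that of $\Sigma$ appear in \cite{HKL}. These results depend only on the distributions of the data. Continuity, however, also depends on where $\Sigma$ is large.

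\subsection{Results for bounded $K$}
Throughout the paper $\sigma=\Sigma^{1/n}$. For $1\le q\le n$, consider the potential of Wolff type
\[
\W_q(x,r)=\int_0^r\Big(\fint_{B(x,t)}\sigma^q\Big)^{1/q}dt .
\]
We write $\Sigma\in\cK_q$ if $\W_q(x,r)\to0$ as $r\to0$, uniformly on compact subsets of $\Omega$. The classes $\cK_q$ decrease as $q$ increases, and $\cK_1$ is the Kato condition for $\sigma$ with the kernel $|x-y|^{1-n}$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $n\ge2$ and $0\le\Sigma\in L^1_\loc(\Omega)$. The following are equivalent.
\begin{enumerate}
\item[(a)] Every $f\in W^{1,n}_\loc(\Omega,\R^n)$ with $Df\in\cM_n(K,\Sigma)$ for some $K\in L^\infty_\loc(\Omega)$ has a continuous representative.
\item[(b)] $\Sigma\in\cK_q$ for every $q\in[1,n)$.
\end{enumerate}
Moreover, if $\Sigma\notin\cK_q$ with $q<n$, then \eqref{eq:main} has a solution without a continuous representative for a constant $K=K(n,q)$.
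\end{thm}

Integrability of $\Sigma$ is not a real restriction, since in \eqref{eq:main} one may replace $\Sigma$ by $\min\{\Sigma,(1+K)|Df|^n\}$. Thus, for a measurable $\Sigma$, (a) holds exactly when all its nonnegative locally integrable minorants satisfy (b).

The Zygmund condition with $\mu>n-1$ implies (b); see Section \ref{sub:annuli}. On the other hand, (b) forces no integrability beyond $L^1$. If $\Sigma(x)=h(x_1)$ with any $0\le h\in L^1(\R)$, then $\W_n(x,r)\le Cr^{1-1/n}$.

Sufficiency follows from a pointwise estimate in the spirit of Kilpel\"ainen and Mal\'y \cite{KM}. Here $f_B$ denotes the mean of $f$ over $B$.

\begin{thm}\label{thm:pot}
For $K_\circ\ge1$ there are $q\in(1,n)$ and $C$, depending only on $n$ and $K_\circ$, with the following property. Let $f\in W^{1,n}_\loc(\Omega,\R^n)$ satisfy \eqref{eq:main} with $K\le K_\circ$. If $B=B(x,r)\Subset\Omega$ and $\W_q(x,r)<\infty$, then $f(x)=\lim_{t\to0}f_{B(x,t)}$ exists and
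\[
|f(x)-f_B|\le C\big(\|Df\|_{L^n(B)}+\W_q(x,r)\big).
\]
\end{thm}

Necessity is the harder direction. The function $\Sigma$ may vanish outside a sparse set with empty interior, and the counterexample must then have bounded distortion almost everywhere off that set. The next theorem supplies such mappings. Cubes are closed and parallel to the axes, $\ell(Q)$ is the side length of $Q$, and $cQ$ is its concentric dilate.

\begin{thm}\label{thm:uy}
For each $\theta>1/n$ there is $K=K(n,\theta)$ with the following property. If $Q$ is a cube and $E\subset Q$ has positive measure, then there is a Lipschitz map $g\colon\R^n\to\R^n$, equal to the identity outside $2Q$, such that
\[
|Dg|\le K\Big(\frac{|Q|}{|E|}\Big)^{\theta}\ \text{ a.e.},\qquad
|Dg|^n\le-KJ_g\ \text{ a.e. in }2Q\setminus E .
\]
\end{thm}

Since $\int_EJ_g\ge|2Q|$, no exponent $\theta<1/n$ is possible. Theorem \ref{thm:uy} is a quasiregular counterpart of Uy's theorem \cite{Uy} that planar compact sets of positive area are not removable for Lipschitz holomorphic functions. Its proof uses the duality argument of Davie and \O ksendal \cite{DO} to solve a Jacobian inequality by bi-Lipschitz maps. For related results on Jacobians, see Fischer and Kneuss \cite{FK} in the plane, De Masi and Marchese \cite{DM} for singular measures, and G\'asp\'ar's solution \cite{Ga} of Laczkovich's problem.

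\subsection{Results for general $K$}
Theorem \ref{thm:main} treats all bounded distortions together. We do not obtain an exact criterion for one prescribed function $K$. For exponentially integrable distortion, the endpoint potential gives a sufficient condition which is sharp on the Zygmund scale. Let $\omega_f(x_0,r)=\sup_{|x-x_0|\le r}|f(x)-f(x_0)|$.

\begin{thm}\label{thm:exp}
Let $f\in W^{1,n}_\loc(\Omega,\R^n)$ and $Df\in\cM_n(K,\Sigma)$, where $\exp(\lambda K)\in L^1_\loc$ for some $\lambda>0$. If $\Sigma\in\cK_n$, then $f$ has a continuous representative. This applies if $\Sigma\log^\mu(e+\Sigma)\in L^1_\loc$ with $\mu>n$, and then, for small $r$,
\[
\omega_f(x_0,r)\le C\log^{-\alpha}(1/r),\qquad
\alpha=\frac{\min\{\max\{\lambda,1\},\,\mu-n\}}{n}.
\]
For all $n\ge2$, $\lambda>0$ and $\mu>n$ the exponent $\alpha$ is best possible, and continuity can fail when $\mu=n$.
\end{thm}

In \cite[Theorem 1.7]{DKO} the hypothesis is $\mu>\lambda>n+1$ and the exponent is $(\lambda-n-1)/n$. The counterexamples of \cite[Theorem 1.6]{DKO} have $n=2$ and $\mu<2$.

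\subsection{Single-value theory}
Condition (b) also suffices for quasiregular values, which extends \cite[Theorem 1.8]{DKO}.

\begin{thm}\label{thm:value}
Let $f\in W^{1,n}_\loc(\Omega,\R^n)$ satisfy $|Df|^n\le KJ_f+|f-y_0|^n\Sigma$ a.e., where $y_0\in\R^n$ and $K\in L^\infty_\loc$. If $\Sigma\in\cK_q$ for every $q<n$, then $f$ has a continuous representative.
\end{thm}

\section{Results based on estimates below the natural exponent}

In this section we prove Theorems \ref{thm:pot} and \ref{thm:value}, and the implication (b)$\Rightarrow$(a) of Theorem \ref{thm:main}.

\subsection{The potential estimate}
Estimates of the following kind go back to Iwaniec \cite{Iw}. We use the Lipschitz truncation method of Lewis \cite{Le}.

\begin{lemma}\label{lem:weak}
For each constant $K\ge1$ there are $q_0\in(1,n)$ and $C$, depending only on $n$ and $K$, as follows. Let $g\in W^{1,n}(\R^n,\R^n)$ have compact support, and suppose that at a.e.\ point either $|Dg|^n\le KJ_g$ or $|Dg|\le h$, where $h\ge0$. Then $\int|Dg|^q\le C\int h^q$ for all $q\in[q_0,n)$.
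\end{lemma}

\begin{proof}
Let $M$ be the maximal function of $|Dg|$. For $t>0$, the map $g$ agrees a.e.\ on $\{M\le t\}$ with a compactly supported $C(n)t$-Lipschitz map. The Jacobian of the latter has integral zero, so
\[
\int_{\{M\le t\}}|Dg|^n\le CKt^n|\{M>t\}|+(K+1)\int_{\{M\le t,\ |Dg|\le h\}}|Dg|^n .
\]
Let $\eps=n-q\le1/2$. We multiply by $\eps t^{-1-\eps}$ and integrate in $t$ to get
\[
\int|Dg|^nM^{-\eps}\le CK\eps\int M^q+(K+1)\int h^q .
\]
We have $\int M^q\le C(n)\int|Dg|^q$. Together with H\"older's inequality, this gives $\int|Dg|^q\le C(n)\int|Dg|^nM^{-\eps}$. For small $\eps$ the first term on the right can therefore be absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pot}]
Write $B_t=B(x,t)$ and let $t\le r/2$. At a.e.\ point, $|Df|^n\le2K_\circ J_f$ or $|Df|\le2\sigma$. Apply Lemma \ref{lem:weak} to $g=\zeta(f-c)$, where $\zeta$ is a cutoff between $B_t$ and $B_{2t}$ and $c$ is the mean of $f$ over $B_{2t}\setminus B_t$. We take $h=2\sigma$ in $B_t$ and $h=|Dg|$ elsewhere. The Poincar\'e inequality on the annulus gives
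\[
\int_{B_t}|Df|^q\le C_1\int_{B_{2t}\setminus B_t}|Df|^q+C_1\int_{B_t}\sigma^q,
\]
with $C_1$ independent of $q\in[q_0,n)$. Fix $q$ so close to $n$ that $\gamma^q:=2^{n-q}C_1/(C_1+1)<1$, and put
\[
A(t)=t\Big(\fint_{B_t}|Df|^q\Big)^{1/q},\qquad S_q(t)=t\Big(\fint_{B_t}\sigma^q\Big)^{1/q}.
\]
Filling the hole yields $A(t)\le\gamma A(2t)+S_q(t)$. With $r_j=2^{-j}r$, summation and the Poincar\'e inequality give, for every $k$,
\begin{equation}\label{eq:sum}
\sum_{j=0}^{k-1}|f_{B_{r_{j+1}}}-f_{B_{r_j}}|\le C\sum_{j=0}^kA(r_j)\le C\|Df\|_{L^n(B)}+C\sum_{j=1}^kS_q(r_j).
\end{equation}
The last sum is at most $C\W_q(x,r)$. Hence the means $f_{B_{r_j}}$ converge and their limit satisfies the estimate. The means over intermediate balls have the same limit, as $A(r_j)\to0$.
\end{proof}

Under (b), Theorem \ref{thm:pot} shows that the continuous maps $x\mapsto f_{B(x,r)}$ converge locally uniformly as $r\to0$. This proves (b)$\Rightarrow$(a).

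\begin{proof}[Proof of Theorem \ref{thm:value}]
We work locally and assume $y_0=0$. Estimate \eqref{eq:sum} holds with $|f|\sigma$ in place of $\sigma$. Let $q<p<n$. By the H\"older and Sobolev--Poincar\'e inequalities,
\[
t\Big(\fint_{B_t}|f|^q\sigma^q\Big)^{1/q}\le S_p(t)\big(|f_{B_t}|+C\|Df\|_{L^n(B)}\big).
\]
Thus $X_k=\max_{j\le k}|f_{B_{r_j}}|$ satisfies
\[
X_k\le|f_B|+C\|Df\|_{L^n(B)}+C\W_p(x,r)\big(X_k+\|Df\|_{L^n(B)}\big).
\]
For $x$ in a compact set, we can fix $r$ with $C\W_p(x,r)\le1/2$. It follows that $f$ is locally bounded, and (b)$\Rightarrow$(a) applies locally to a constant multiple of $\Sigma$.
\end{proof}

\subsection{Annuli and Zygmund spaces}\label{sub:annuli}
Let $A_j=B(x,r_j)\setminus B(x,r_{j+1})$ with $r_j=2^{-j}r$. If $q<n$, then $\sum_{i\le j}r_i^{1-n/q}\le Cr_j^{1-n/q}$, and therefore
\begin{equation}\label{eq:annuli}
\W_q(x,r)\le C\sum_{i\ge0}r_i^{1-n/q}\sum_{j\ge i}\|\sigma\|_{L^q(A_j)}\le C\sum_{j\ge0}r_j\Big(\fint_{A_j}\sigma^q\Big)^{1/q}.
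\end{equation}
In particular, $\W_q(x,r)\le C\sum_j(\int_{A_j}\Sigma)^{1/n}$. Suppose that $\Sigma\log^\mu(e+\Sigma)\in L^1_\loc$. Splitting according to whether $\Sigma\le1/r_j$, we see that $\sum_j\log^\mu(1/r_j)\int_{A_j}\Sigma$ is bounded, locally uniformly in $x$ and for small $r$. For $\mu>n-1$, H\"older's inequality then gives $\W_q(x,r)\le C\log^{-(\mu-n+1)/n}(1/r)$. Hence Theorem \ref{thm:main} contains \cite[Theorem 1.2]{DKO}.

\section{Mappings with a prescribed exceptional set}

We now prove Theorem \ref{thm:uy}. A \emph{homothety} is a map $x\mapsto sx+b$ with ratio $s>0$. The construction repeatedly replaces a homothety on a cube by a map which reverses orientation, except on a part of $E$ and on smaller cubes where it is again a homothety. The ratios are kept under control by the density of $E$.

\subsection{A Jacobian inequality}
A vector field $v$ on $\R^n$ is \emph{tangent} to a cube if, for each $i$, the component $v_i$ vanishes on the two hyperplanes containing the faces orthogonal to $e_i$. If also $v$ is $\frac1{10}$-Lipschitz, then $\id+v$ maps the cube onto itself. Let $\cG_m$ be the class of maps
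\[
\psi=(\id+v^m)\circ\dots\circ(\id+v^1)
\]
with $\frac1{10}$-Lipschitz fields $v^j$. These maps are orientation-preserving and $2^m$-bi-Lipschitz, and $\cG_m$ is invariant under conjugation by homotheties.

The first lemma is the argument of \cite{DO}, applied to second order Riesz transforms.

\begin{lemma}\label{lem:div}
Let $X\subset Q=[0,1]^n$ have positive measure. There is a $C(n)|X|^{-1}$-Lipschitz field $v$, tangent to $Q$, with $\operatorname{div}v\ge-1$ a.e.\ in $Q$ and $\operatorname{div}v=-1$ a.e.\ in $Q\setminus X$.
\end{lemma}

\begin{proof}
Extend $X$ by coordinate reflections to a subset $Y$ of the torus $\R^n/(2\Z)^n$. Let $Th=D^2\Delta^{-1}(h-\bar h)$, where $\bar h$ is the mean of $h$. Here matrices carry the Hilbert--Schmidt norm. The operator $T$ is bounded on $L^2$, and $T^*$ is of weak type $(1,1)$ with a constant $C_1=C_1(n)$. The set
\[
\mathcal H=\Big\{h:0\le h\le\chi_Y,\ \int h\ge|Y|/2\Big\}
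\]
is convex and weakly compact in $L^2$.

Suppose that no $h\in\mathcal H$ satisfies $\|Th\|_\infty\le2C_1$. By Hahn--Banach there is $G\in L^2$ with $\int h\,T^*G>2C_1\|G\|_1$ for all $h\in\mathcal H$. This fails for the characteristic function of $Y\cap\{|T^*G|\le2C_1\|G\|_1/|Y|\}$, which belongs to $\mathcal H$.

So such an $h$ exists. After averaging over reflections, it is even in each variable. Then $v=\nabla\Delta^{-1}(h-\bar h)/\bar h$ is tangent to $Q$ and $\operatorname{div}v=h/\bar h-1$. Finally, $\bar h\ge|X|/2$.
\end{proof}

\begin{lemma}\label{lem:jac}
For $\Lambda>1$ and $\eps>0$ there is $m=m(n,\Lambda,\eps)$ as follows. If $\Lambda^{-1}\le w\le\Lambda$ on a cube $Q$ and $\fint_Qw\ge1+\eps$, then some $\psi\in\cG_m$, with all its fields tangent to $Q$, satisfies $J_\psi\le w$ a.e.\ in $Q$.
\end{lemma}

\begin{proof}
Let $Q=[0,1]^n$, $h=2m^{-1}\log\Lambda$ and $\psi_0=\id$. We construct $\psi_j\in\cG_j$ for $j\le m$ so that $\rho_j=(w/J_{\psi_j})\circ\psi_j^{-1}$ satisfies
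\[
\min\{1,e^{jh/2}\Lambda^{-1}\}\le\rho_j\le e^{2jh}\Lambda\qquad\text{a.e. in }Q.
\]
For $j=m$, the lower bound is the assertion.

Suppose that $\psi_j$ is given. Since $\int_Q\rho_j\ge1+\eps$ and $\rho_j\le\Lambda^5$, the set $X=\{\rho_j\ge1+\eps/2\}$ has measure at least $\eps/(2\Lambda^5)$. Let $v$ be the field of Lemma \ref{lem:div}, and set $\psi_{j+1}=(\id+hv)\circ\psi_j$. The Jacobian of $\id+hv$ is $J=1+h\operatorname{div}v+O(h^2)$, with bounds depending only on $n,\Lambda,\eps$. If $m$ is large, then $hv$ is $\frac1{10}$-Lipschitz, $e^{-2h}\le J\le1+\eps/2$ in $Q$, and $J\le e^{-h/2}$ in $Q\setminus X$. As $\rho_{j+1}\circ(\id+hv)=\rho_j/J$, the bounds for $\rho_{j+1}$ follow.
\end{proof}

\subsection{Folds}
Let $\Pi$ be a compact convex set, and let $S$ and $T$ be cubes with $S\subset\operatorname{int}\Pi$ and $\Pi\subset\operatorname{int}T$. The homothety of $S$ onto $T$ has a fixed point in $\operatorname{int}S$. The \emph{fold} of $(S,\Pi,T)$ is the map $u\colon\Pi\to T$ which equals this homothety on $S$, equals the identity on $\partial\Pi$, and is affine between $\partial S$ and $\partial\Pi$ on each ray from the fixed point. It is Lipschitz, and it takes the shell between $\partial S$ and $\partial\Pi$ onto the shell between $\partial T$ and $\partial\Pi$ by an orientation-reversing bi-Lipschitz map. In particular, $J_u\le-c<0$ a.e.\ in $\Pi\setminus S$.

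We also use the disc theorem \cite[Chapter 8, \S3]{Hi} in the following form. Suppose that finitely many disjoint cubes in a domain of $\R^n$, $n\ge2$, are mapped into that domain by orientation-preserving affine maps with disjoint images. Then these maps extend to one compactly supported diffeomorphism of the domain.

The next lemma turns a map of $\cG_m$ into homotheties with an arbitrarily small loss of volume.

\begin{lemma}\label{lem:cell}
For $m\ge1$ and $\eps\in(0,1)$ there are $0<b_0<1<b_1$, depending only on $n,m,\eps$, as follows. Let $P=[-\frac12,\frac12]^n$ and $\psi\in\cG_m$. Let $\cS$ be a finite family of disjoint cubes in $\operatorname{int}P$, and let $b_S\ge0$, $S\in\cS$, satisfy one of the conditions
\[
\text{\rm(i)}\ \ \max_Sb_S\ge b_1,\qquad\qquad
\text{\rm(ii)}\ \ \sum_S\min\{b_S,b_0\}^n\ge(1+\eps)|\psi(P)|.
\]
Then there are $\cS'\subset\cS$ and an $L$-Lipschitz map $g\colon P\to\R^n$ such that $g=\psi$ on $\partial P$, the map $g$ is a homothety with $\ell(g(S))\le b_S$ on each $S\in\cS'$, and $J_g\le-1/L$ a.e.\ elsewhere. Here $L=L(n,m,\eps,\cS)$.
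\end{lemma}

\begin{proof}
After translations we may assume that all the fields $v^j$ of $\psi$ vanish at $0$. Let $\psi_j$ be the composition of the first $j$ factors, and let $r=2^m\sqrt n$. The orbits of points of $2P$ under all the factorizations below stay in $B(0,r)$.

\emph{Case (i).} Let $b_1=5r$. Multiply each $v^j$ by a $1/r$-Lipschitz cutoff between $B(0,r)$ and $B(0,2r)$. The new fields are $\frac3{10}$-Lipschitz. They define a $2^m$-bi-Lipschitz map $\psi'$, equal to $\psi$ on $P$ and to the identity on $\partial(b_1P)$. Choose $S$ with $b_S\ge b_1$, and let $u$ be the fold of $(S,P,b_1P)$. Set $g=\psi'\circ u$ on $P\setminus S$ and $g=u$ on $S$.

\emph{Case (ii).} We first reduce to finitely many piecewise affine maps. Fix $\eta=\eta(n,m,\eps)\in(0,1/2)$ such that $|\psi((1+2\eta)P)|\le(1+\eps/2)|\psi(P)|$ for all $\psi\in\cG_m$. Let $\omega>0$ be small in terms of $n,m,\eta$. By Arzel\`a--Ascoli, mollification and interpolation, there is a fixed finite set of piecewise affine $\frac15$-Lipschitz fields vanishing at $0$ such that each $v^j$ is within $\omega$ of a member $v_*^j$ on $B(0,r)$. Let $\psi_*$ be the composition of the maps $\id+v_*^j$, and put $V=\psi_*((1+\eta)P)$. For small $\omega$ we have $V\subset\psi((1+2\eta)P)$, so
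\begin{equation}\label{eq:V}
2^{-mn}\le|V|\le(1+\eps/2)|\psi(P)|.
\end{equation}
Put $\zeta_j=\min\{1,2^{m+1}\eta^{-1}\dist(\cdot,\psi_{j-1}(P))\}$. The fields $v^j+\zeta_j(v^j_*-v^j)$ are $\frac12$-Lipschitz on $B(0,r)$ if $\omega$ is small. The corresponding composition $\psi'$ is orientation-preserving and $2^m$-bi-Lipschitz on $2P$, and it equals $\psi$ on $P$. It equals $\psi_*$ on $\partial((1+\eta)P)$, because $\zeta_j=1$ along the orbits of these points.

Fix a cube $P'\subset\operatorname{int}P$ containing all $S\in\cS$ in its interior, and let $u$ be the fold of $(P',P,(1+\eta)P)$. We set $g=\psi'\circ u$ on $P\setminus P'$. It remains to define $g$ in $P'$ with the boundary values of the homeomorphism $\psi_*\circ u\colon P'\to V$.

Next we cut $V$ into convex pieces. Fix a triangulation of $V$ on whose simplices $\psi_*^{-1}$ is affine. The number $k$ of simplices and the diameter of $V$ are bounded in terms of $n,m,\eps$. A convex set $Y\subset V$ meets at most $\beta^{-n}(|Y|+C_1\beta)$ cubes of a grid of mesh $\beta\le1$, where $C_1=C_1(n,m)$.

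Discard the cubes $S$ with $b_S^n\le\eps2^{-mn}/(100\,\#\cS)$. Fix $\gamma=\gamma(n,\eps)<1$ close to $1$. For each remaining $S$, let $i(S)$ be the least integer $i\ge0$ with $b_0\gamma^i\le b_S$. Let $n_i$ be the number of cubes with $i(S)=i$, and let $\beta_i=b_0\gamma^{i+1}$. Since $\beta_{i(S)}\ge\gamma^2\min\{b_S,b_0\}$, condition (ii) and \eqref{eq:V} give $\sum_in_i\beta_i^n\ge(1+\eps/8)|V|$. As $\sum_i\beta_i\le b_0/(1-\gamma)$, we can choose $b_0$ so that the numbers
\[
y_i=(n_i\beta_i^n-kC_1\beta_i)_+
\]
have sum at least $|V|$. Cut each simplex by parallel hyperplanes into slices with volumes proportional to the nonzero $y_i$, and cut the slice of index $i$ by a grid of mesh $\beta_i$. The slices of index $i$ have total volume at most $y_i$, so they produce at most $n_i$ pieces.

We can thus assign to each piece $\Pi$ with nonempty interior its own cube $S\in\cS$, and a cube $T$ of side $b_0\gamma^{i(S)}\le b_S$ with $\Pi\subset\operatorname{int}T$. The assigned cubes form $\cS'$. Choose a cube $S'\subset\operatorname{int}\Pi$, and let $u_1\colon V\to\R^n$ be the fold of $(S',\Pi,T)$ on each piece. By the disc theorem there is a diffeomorphism $u_2$ of $P'$, equal to the identity near $\partial P'$, such that $\psi_*\circ u\circ u_2$ maps each $S\in\cS'$ onto its $S'$ by a homothety. Set
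\[
g=u_1\circ\psi_*\circ u\circ u_2\qquad\text{on }P'.
\]
This map is Lipschitz, and its Jacobian is negative and bounded away from zero off the cubes of $\cS'$. For given $\cS$, it depends only on $\psi_*$, on the set of discarded cubes, and on the indices $i(S)$. These data range over a finite set, which gives the uniform constant $L$.
\end{proof}

\subsection{The inductive step}
For a measurable set $E$ and $\tau\in(0,1)$, write $a(Q)=|E\cap(1-\tau)Q|/|Q|$.

\begin{lemma}\label{lem:step}
For $\theta>1/n$ there are $\tau\in(0,1/4)$ and $L\ge1$, depending only on $n$ and $\theta$, as follows. If $a(Q)>0$, then there are an $L$-Lipschitz map $g\colon Q\to\R^n$ with $g=\id$ on $\partial Q$, and a countable family $\cS$ of disjoint cubes in $Q$, such that
\begin{enumerate}
\item $\sum_{S\in\cS}|S|\le(1-\tau)|Q|$;
\item on each $S\in\cS$, the map $g$ is a homothety of ratio at most $(a(S)/a(Q))^\theta$;
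\item $J_g\le-1/L$ a.e.\ in $Q\setminus(E\cup\bigcup\cS)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $Q=[-\frac12,\frac12]^n$ and $E\subset(1-\tau)Q$. Put $a=|E|$. Let $\Phi$ be the convex $C^1$-function which equals $t^{n\theta}$ on $[0,2]$ and is affine on $[2,\infty)$. It is Lipschitz, $\Phi(t)\le t^{n\theta}$, and, since $n\theta>1$,
\begin{equation}\label{eq:convex}
\Phi(t)\ge1+n\theta(t-1)+c\min\{|t-1|,|t-1|^2\}.
\end{equation}
The number $\tau$ will be small, and $N\ge4/\tau$ will be a large power of $2$. In Steps 1--3, the constants $c,c_1,C$ depend only on $n$ and $\theta$.

\emph{Step 1: the cells.} Call a cube $D\subset Q$ \emph{exceptional} if $|E\cap D|/|D|\notin[a/2,2a]$. With distances in the maximum norm, define the $1$-Lipschitz function
\[
d(x)=\sup\{(16\ell(D)-\dist(x,D))_+:D\text{ exceptional}\}.
\]
For $|z|_\infty\le\tau/8$ let $Q'=z+(1-\tau/2)Q$, so that $E\subset Q'\subset(1-\tau/4)Q$. The \emph{cells} are the maximal dyadic subcubes $P$ of $Q'$ with $\ell(P)\le\min_Pd$. They tile $Q'\setminus Z$, where $Z=Q'\cap\{d=0\}$. No exceptional cube meets $Z$. By Lebesgue's differentiation theorem, $1/2\le\chi_E/a\le2$ a.e.\ on $Z$; in particular $|Z\setminus E|=0$.

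If $P\ne Q'$ is a cell, then maximality gives $d\le4\ell(P)$ on $P$. Hence neither $P$ nor $\frac12P$ is exceptional. For every cell, including the possible cell $Q'$, we have $\ell(P)\le d\le32\ell(P)$ on $P$.

Divide each cell into $N^n$ equal cubes $R$. We choose $z$ so that
\begin{equation}\label{eq:lost}
\sum_R|E\cap(R\setminus(1-\tau)^2R)|\le C\tau a .
\end{equation}
To see that this is possible, let $z$ be uniformly distributed and fix $x\in E$ with $d(x)>0$. The side of a cube $R$ containing $x$ takes one of at most six values, which are determined by $d(x)$ and do not exceed $\tau/4$. For each value, the probability that $x$ lies in a margin $R\setminus(1-\tau)^2R$ of the corresponding translated grid is at most $C\tau$. Fubini's theorem gives \eqref{eq:lost} for some $z$.

\emph{Step 2: the density fluctuates.} Define $\rho$ on $Q$ to be the mean of $\chi_E/a$ on each cube $R$, and to be $\chi_E/a$ outside the cells. Then $\int_Q\rho=1$. We claim that, if $N$ is large in terms of $n$,
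\begin{equation}\label{eq:var}
\int_Q|\rho-1|\ge c\,|Q\cap\{d>0\}| .
\end{equation}
Call an exceptional cube $D$ \emph{dominant} if $d\le32\ell(D)$ on $D$. If $D$ is not dominant, there is an exceptional $D'$ with $\ell(D')>2\ell(D)$ and $\dist(D,D')\le16\ell(D')$. Repeating this, we reach a dominant cube in finitely many steps. Summing the distances shows that the cubes $67D$, with $D$ dominant, cover $\{d>0\}$.

Let $D$ be dominant. The cubes $R$ meeting $\partial D$ have side at most $32\ell(D)/N$. Their union $U$ therefore lies in $2D$ and has measure at most $|D|/4$. If $|E\cap D|<a|D|/2$, then $\int_{D\setminus U}(1-\rho)\ge|D|/4$. If $|E\cap D|>2a|D|$, then $\int_{D\cup U}(\rho-1)\ge3|D|/4$. In both cases $\int_{2D\cap Q}|\rho-1|\ge|D|/4$, and the Vitali covering lemma gives \eqref{eq:var}.

\emph{Step 3: the weight.} For any cube $R$, put
\[
t_R=\frac{|E\cap(1-\tau)^2R|}{a|R|}\le\frac{a((1-\tau)R)}{a}.
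\]
In a cell $P$, consider the $2^n$ translates of its grid by vectors in $\{0,\ell(P)/(2N)\}^n$, keeping only the cubes contained in $P$. Let $\mathcal R_P$ be one of these families for which
\[
w_P=N^{-n}\sum_{R\in\mathcal R_P}\Phi(t_R)
\]
is largest. Define $w=w_P$ on $P$ and $w=8+\Phi(2)$ on $Z$. Using the untranslated grids and \eqref{eq:lost}, we get $\int_{Q'}w\ge\int_Q\Phi(\rho)-C\tau$. If $|Q\cap\{d>0\}|\ge1/2$, then \eqref{eq:convex} and \eqref{eq:var} give
\begin{equation}\label{eq:gain}
\int_{Q'}w\ge1+c_1-C\tau
\end{equation}
for some $c_1\in(0,1)$. Otherwise $|Z|\ge1/4$, and \eqref{eq:gain} holds as well.

We also have $c\le w\le C$. The upper bound follows from $|E\cap P|\le2a|P|$. If $P=Q'$, the lower bound follows from \eqref{eq:gain}. If $P\neq Q'$, then $|E\cap\frac12P|\ge2^{-n-1}a|P|$, and the cubes $(1-\tau)^2R$ of the $2^n$ families cover $\frac12P$. Jensen's inequality then gives $w_P\ge\Phi(2^{-2n-1})$.

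\emph{Step 4: the map.} Put $\eps=c_1/4$ and $\nu=(1-\tau)^2/(1+\tau)$. By \eqref{eq:gain}, we can fix $\tau$ so small that $\nu^nw/(1+\eps)$ has mean at least $1+\eps$ on $Q'$. Lemma \ref{lem:jac} gives $\psi\in\cG_m$, with fields tangent to $Q'$, such that
\begin{equation}\label{eq:vol}
(1+\eps)|\psi(P)|\le\nu^nw_P|P|\qquad\text{for every cell }P.
\end{equation}
Note that $m$, and hence the numbers $b_0,b_1$ of Lemma \ref{lem:cell}, do not depend on $N$.

Rescale a cell $P$ to unit size. We apply Lemma \ref{lem:cell} to the cubes $S=(1-\tau)R$, $R\in\mathcal R_P$, with $b_S=\nu t_R^\theta/N$. Suppose that (i) fails. Then $t_R\le(b_1N/\nu)^{1/\theta}$ for all $R$. Since $1/\theta<n$ and $\Phi(t)\le Ct$, we can fix $N=N(n,\theta)$ so large that this implies $\Phi(t_R)\le(b_0N)^n$. Thus $\min\{b_S,b_0\}^n\ge\nu^nN^{-n}\Phi(t_R)$, and (ii) follows from \eqref{eq:vol}.

Only $2^n$ families occur after rescaling, so the constants of Lemma \ref{lem:cell} are uniform. Replacing $\psi$ in every cell, we obtain a Lipschitz map $g'$ on $Q'$ which equals $\psi$ on $Z\cup\partial Q'$. On each selected cube $S$ it is a homothety of ratio at most $\nu t_R^\theta/(1-\tau)$. Let $\cS$ consist of all selected cubes.

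Let $u$ be the fold of $(Q',Q,(1+\tau)Q)$, and let $h$ be the homothety with which it agrees on $Q'$. The ratio of $h$ is at most $(1+\tau)/(1-\tau)$, so $g=h\circ g'$ has the required properties in $Q'$. To define $g$ on the remaining shell, identify the shell radially with $\partial Q'\times[0,1]$, where $t=0$ corresponds to $\partial Q$. Let $\psi^t$ be obtained by multiplying all the fields of $\psi$ by $t$. Then $(x,t)\mapsto(\psi^t(x),t)$ is an orientation-preserving bi-Lipschitz self-map of the shell, with uniform constants. It equals $\id$ on $\partial Q$ and $\psi$ on $\partial Q'$. We let $g$ be this map followed by $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uy}]
Apply Lemma \ref{lem:step} to $2Q$, for which $a(2Q)=2^{-n}|E|/|Q|$, and extend by the identity. On each resulting cube $S$, precompose the homothety with the map which the lemma provides for $S$, and continue in this way. This is possible because (2) forces $a(S)>0$.

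The bounds in (2) telescope, so every homothety which occurs has ratio at most $a(2Q)^{-\theta}$. Hence the successive maps are $La(2Q)^{-\theta}$-Lipschitz. The cubes of generation $k$ have total measure at most $(1-\tau)^k|2Q|$, and no later change is made outside them. The maps therefore converge uniformly, and at a.e.\ point the limit $g$ has the derivative of one of the finite stages. By (3), $|Dg|^n\le-L^{n+1}J_g$ a.e.\ in $2Q\setminus E$.
\end{proof}

\section{Counterexamples based on poles}

In this section we complete the proof of Theorem \ref{thm:main}. Fix $q\in[1,n)$ and $\theta\in(1/n,1/q)$. Constants depend only on $n$ and $q$. For a cube $Q\subset\Omega$, let
\[
\delta(Q)=\ell(Q)\sup_{t>0}\,t\Big(\frac{|Q\cap\{\sigma>t\}|}{|Q|}\Big)^\theta .
\]
Integration of the distribution function and Chebyshev's inequality give
\begin{equation}\label{eq:delta}
c\,\ell(Q)\Big(\fint_Q\sigma^q\Big)^{1/q}\le\delta(Q)\le\Big(\int_Q\Sigma\Big)^{1/n}.
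\end{equation}
Call a map $F$ \emph{admissible} if at a.e.\ point $|DF|^n\le K_1J_F$ or $|DF|\le K_1\sigma$, where $K_1$ is a sufficiently large constant. Then $cDF\in\cM_n(K_1,\Sigma)$ whenever $c>0$ and $(cK_1)^n(1+K_1)\le1$. It thus suffices to find a discontinuous admissible map in $W^{1,n}_\loc$. Similarities below are orientation-preserving.

\subsection{Two model maps}
Let $\Gamma$ be a linear reflection and $\iota(x)=\Gamma x/|x|^2$. There is a locally Lipschitz map $H\colon\R^n\setminus\{0\}\to\R^n$ of bounded distortion such that
\[
H(x)=\iota(x)\ \text{ for }|x|\le1/C_0,\qquad H(x)=x\ \text{ for }|x|\ge C_0,
\]
where $C_0=C_0(n)\ge2$. Indeed, consider the winding map $(\zeta,y)\mapsto(\zeta^2/|\zeta|,y)$ of the unit sphere in $\mathbb C\times\R^{n-1}$. It is Lipschitz with Jacobian $2$ a.e. In stereographic coordinates with $(1,0)=\infty$ and $(-1,0)=0$, the preimages of $\infty$ are $0$ and $\infty$, and the map is an orientation-preserving local diffeomorphism at both. Precomposition with a diffeomorphism supported near these two points gives $H$. By conjugating with rotations, we get the same constants for all $\Gamma$.

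For a unit vector $e$, we also interpolate with a cutoff between $\iota$ and its affine approximation at $e$. If $c_0=c_0(n)<1/8$ is small, this gives a map $\iota_e$ of bounded distortion which equals $\iota$ outside $B(e,2c_0)$, is an isometry on $B(e,c_0)$, and satisfies $\iota_e(e)=\Gamma e$ and $|D\iota_e|\le2|D\iota|$.

\subsection{Inserting one pole}

\begin{lemma}\label{lem:pole}
Let $F$ be a similarity of ratio $\lambda$, and let $Q\subset\Omega$ be a cube with center $p$. Let $z\in\R^n$ be such that $r=|z-p|$ satisfies $4\sqrt n\le r/\ell(Q)\le8\sqrt n$. Suppose that $0<\delta\le\delta(Q)$ and
\[
\rho:=(\delta r/\lambda)^{1/2}\ge2C_0r.
\]
Then there is an admissible Lipschitz map $G$ such that
\begin{enumerate}
\item $G(x)=F(p+\rho H((x-p)/\rho))$ for $|x-p|\ge2r$, and so $G=F$ outside $B(p,C_0\rho)$;
\item $G$ is a similarity of ratio $\delta/r$ on $B(z,c_0r)$;
\item $\langle G(z)-F(z),e_1\rangle\ge\delta/2$;
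\item $\int_{B(p,C_0\rho)}|DG|^n\le C\int_Q\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $p=0$ and $F=\lambda O$ with $O\in SO(n)$. Let $e=z/r$, and choose the reflection $\Gamma$ so that $O\Gamma e=e_1$. On $|x|=2r$, the formula in (1) reads $G(x)=\delta O\iota(x/r)$. We continue it by $G(x)=\delta O\iota_e(x/r)$ for $r/2\le|x|\le2r$. This gives (2). It also gives (3), since $G(z)=\delta e_1$ and $|F(z)|=\delta r^2/\rho^2\le\delta/2$. The part of the integral in (4) outside $B=B(0,r/2)$ is at most $C(\lambda\rho)^n+C\delta^n\le C\delta^n$, which is acceptable by \eqref{eq:delta}.

On $\partial B$ we have $G(x)=4\delta r^{-1}O\Gamma x$. Choose $t$ such that $E=Q\cap\{\sigma>t\}$ satisfies $\ell(Q)\,t\,(|E|/|Q|)^\theta\ge\delta/2$, and let $g$ be given by Theorem \ref{thm:uy}. Let $u$ be the fold of $(2Q,\overline B,[-r,r]^n)$, modified on $2Q$ by precomposing its homothety with $g$. Set $G=4\delta r^{-1}O\Gamma u$ in $B$. Then $|DG|^n\le CJ_G$ a.e.\ in $B\setminus E$, and $|DG|\le Ct\le C\sigma$ a.e.\ in $E$. The boundary values give $\int_BJ_G<0$, and hence
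\[
\int_{B\setminus E}|DG|^n\le C\int_{B\setminus E}J_G\le C\int_E|DG|^n\le C\int_Q\Sigma .\qedhere
\]
\end{proof}

\subsection{Chains of poles}

\begin{proof}[Proof of necessity in Theorem \ref{thm:main}]
Suppose that $\Sigma\notin\cK_q$. After a translation there are $x_k\to0\in\Omega$ and $s_k\to0$ with $\inf_k\W_q(x_k,s_k)>0$. Since $B(x_k,t)\subset B(0,17t)$ for $t\ge|x_k|/16$,
\[
\W_q(x_k,s_k)\le\W_q(x_k,|x_k|/16)+C\W_q(0,17s_k).
\]
Thus there are $\eps_0>0$ and pairs $(z,s)$, with $s>0$ arbitrarily small, such that
\begin{equation}\label{eq:pair}
\W_q(z,s)\ge\eps_0,\qquad\text{and either }z=0\text{ or }|z|=16s .
\end{equation}

We claim the following. Given a similarity $F$ and $\eta>0$, there is an admissible Lipschitz map $G$ which equals $F$ outside $B(0,\eta)$, is a similarity near $0$, and satisfies
\begin{equation}\label{eq:hump}
\sup|G-F|\ge c\eps_0,\qquad\int_{B(0,\eta)}|DG|^n\le\eta+\int_{B(0,\eta)}|DF|^n .
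\end{equation}

Take a pair \eqref{eq:pair} with $s$ small. Cover the annulus $B(z,2^{-j}s)\setminus B(z,2^{-j-1}s)$ by a bounded number of cubes of side $2^{-j}s/(8\sqrt n)$ centered in it. Let $Q_j$ be one with the largest value $\delta_j=\delta(Q_j)$, let $p_j$ be its center, and let $r_j=|p_j-z|$. By \eqref{eq:annuli} and \eqref{eq:delta}, some finite set of indices has $\sum\delta_j\ge c\eps_0$.

We thin out this set three times. First remove the indices with $\delta_j<r_j^{1/2}$, which costs $O(s^{1/2})$. Next keep only the best residue class modulo a large integer $k_0=k_0(n)$. Finally keep only those $j$ with $\delta_j\ge2^{-|i-j|/2}\delta_i$ for all $i$ left after the second stage. By iteration, an index $j$ lost at the last stage satisfies $\delta_j\le2^{-|i-j|/2}\delta_i$ for some retained $i$. The retained indices therefore still have $\sum\delta_j\ge c\eps_0$.

Apply Lemma \ref{lem:pole} to the retained cubes in order of decreasing size. We begin with $F$, and afterwards use the similarity provided by (2) of that lemma. For the first index $j$, the condition $\rho_j\ge2C_0r_j$ holds for small $s$, because $\delta_j\ge r_j^{1/2}$. Also $\rho_j\to0$ as $s\to0$. For consecutive retained indices $i<j$ we have $\rho_j^2=\delta_jr_jr_i/\delta_i$, so
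\[
(\rho_j/r_j)^2\ge2^{(j-i)/2-1},\qquad(\rho_j/r_i)^2\le2^{1-(j-i)/2}.
\]
If $k_0$ is large, the lemma applies and changes the map only inside $B(z,c_0r_i)$. Distortion does not accumulate, since each change replaces a similarity. The cubes used are disjoint, so (3) and (4) give \eqref{eq:hump} for small $s$.

If $z=0$, the resulting map is a similarity near $0$. Suppose that $|z|=16s$, and let $p,r,\rho$ belong to the first pole. Then $|p|\ge15r$. We may assume that $C_0\rho<|p|$ or $\rho\ge2C_0|p|$. Indeed, if the second inequality fails, then multiplying all $\delta_j$ by $(2C_0^2)^{-2}$ gives the first and preserves the preceding argument. If $C_0\rho<|p|$, then $G=F$ near $0$. If $\rho\ge2C_0|p|$, then on $B(0,|p|/4)$ the map $G$ is $\iota((x-p)/|p|)$ followed by a similarity. There we replace $\iota$ by $\iota_e$ with $e=-p/|p|$, which increases the bound in (4) by at most a constant factor. The claim is proved.

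Now start with $F_0=\id$ and a ball $B(0,R_0)\Subset\Omega$. Suppose that $F_{k-1}$ is a similarity on $B(0,R_{k-1})$. Modify it by the claim, with $\eta<\min\{2^{-k},R_{k-1}/2\}$ so small that $F_{k-1}$ oscillates by less than $c\eps_0/4$ on $B(0,\eta)$. The new map $F_k$ takes values at distance at least $c\eps_0/2$ at two points of $\overline{B(0,\eta)}\setminus\{0\}$. Choose $R_k$ so that $F_k$ is a similarity on $B(0,R_k)$ and both points lie outside this ball.

Near each point other than $0$, the sequence $F_k$ is eventually constant. Its limit $f$ is admissible and locally Lipschitz on $\R^n\setminus\{0\}$, and $Df\in L^n_\loc(\R^n)$ by \eqref{eq:hump}. A point is removable for such maps, so $f\in W^{1,n}_\loc(\R^n,\R^n)$. The oscillation of $f$ on every punctured neighborhood of $0$ is at least $c\eps_0/2$. Hence $f$ has no continuous representative.
\end{proof}

\section{Exponentially integrable distortion}

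It remains to prove Theorem \ref{thm:exp}.

\subsection{Continuity}
We work in a relatively compact subdomain, and constants may depend on the data there. Write $m_x(s)=\int_{B(x,e^{-s})}\Sigma$, so that $\W_n(x,e^{-T})=C(n)\int_T^\infty m_x^{1/n}$. Jensen's inequality gives, for every $p>0$ and large $s$,
\begin{equation}\label{eq:K}
\Big(\fint_{B(x,e^{-s})}K^p\Big)^{1/p}\le C_ps .
\end{equation}
Under the Zygmund hypothesis, splitting at $\Sigma=e^s$ gives $m_x(s)\le Cs^{-\mu}$. Thus, for $\mu>n$,
\begin{equation}\label{eq:zyg}
\W_n(x,e^{-T})\le CT^{-(\mu-n)/n}.
\end{equation}
In this case we also use the decay estimate \cite[Lemma 3.3]{DKO}: if $0<\lambda'\le\lambda$ and $\lambda'<\mu$, then $\int_{B(x,e^{-T})}|Df|^n/K\le CT^{-\lambda'}$, locally uniformly in $x$. We take $\lambda'=\min\{\lambda,\mu-n\}$.

For every $x$ and large $T$ there is $s\in(T,2T)$ such that the trace of $f$ on $S=\partial B(x,e^{-s})$ is continuous and
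\begin{equation}\label{eq:sphere}
\diam f(S)\le CT^{-\gamma}.
\end{equation}
Here $\gamma=1/n$ in general, and $\gamma=\max\{\lambda',1\}/n$ under the Zygmund hypothesis. Indeed, this range of radii contains about $T$ disjoint annuli with ratio of radii $e$. On one of them the integral of $|Df|^n$ is at most $C/T$. In the Zygmund case, on one of them the integral of $|Df|^n/K$ is at most $CT^{-1-\lambda'}$. Fix $p\in(n-1,n)$. H\"older's inequality and \eqref{eq:K} give an annulus $A$ with $(\diam A)(\fint_A|Df|^p)^{1/p}\le CT^{-\gamma}$. Morrey's inequality on spheres now gives \eqref{eq:sphere}.

Let $B=B(x,e^{-s})$ and $B'=B(y,e^{-s'})\Subset B$ be bounded by two such spheres, with $s'\le8s$. We show that
\begin{equation}\label{eq:two}
\diam\big(f(\partial B)\cup f(\partial B')\big)\le Cs^{-\gamma}+Cs\,m_x(s)^{1/n}.
\end{equation}
As in \cite{KO}, we use the cancellation of the Jacobian between two levels of a coordinate. Suppose that $u=\pm f_i$ has $\max_{\partial B}u=b$ and $\min_{\partial B'}u=b+d$ with $d>0$. Define $w=\min\{(u-b)_+,d\}$ in $B\setminus B'$, $w=d$ in $B'$, and $w=0$ outside $B$. Then $w\in W^{1,n}(\R^n)$ has compact support. Replacing $f_i$ by $w$ in the Jacobian shows that $\int_DJ_f=0$, where $D=(B\setminus B')\cap\{b<u<b+d\}$. Hence $\int_D|Df|^n/K\le m_x(s)$. By H\"older's inequality and \eqref{eq:K},
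\begin{align*}
d&\le C\int_D\frac{|\nabla w(z)|}{|z-y|^{n-1}}\,dz\\
&\le Cm_x(s)^{1/n}\Big(\int_{B\setminus B'}\frac{K(z)^{1/(n-1)}}{|z-y|^n}\,dz\Big)^{(n-1)/n}\le Cs\,m_x(s)^{1/n}.
\end{align*}
This proves \eqref{eq:two}.

Almost every $x$ is a Lebesgue point of $f$ at which $|Df(z)||z-x|^{1-n}$ is locally integrable. At such a point the spherical means of $f$ converge to $f(x)$. Take two such points with $|x-y|=e^{-T}$ small. Choose spheres $S_j(x)$, $j\ge-2$, and $S_j(y)$, $j\ge0$, as in \eqref{eq:sphere} with $2^jT$ in place of $T$. Apply \eqref{eq:two} to consecutive spheres in each sequence and to the pair $S_{-2}(x),S_0(y)$. Summation gives
\[
|f(x)-f(y)|\le C\big(T^{-\gamma}+\W_n(x,e^{-T/8})+\W_n(y,e^{-T/8})\big).
\]
If $\Sigma\in\cK_n$, then $f$ therefore has a continuous representative. Together with \eqref{eq:zyg}, the estimate gives the exponent $\min\{\gamma,(\mu-n)/n\}=\alpha$.

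\subsection{Counterexamples based on laminates}
Near the origin, the map $x\mapsto x|x|^{-1}\log^{-\beta}(1/|x|)$ satisfies \eqref{eq:main} with $\Sigma=0$ and $K=\beta^{-1}\log(1/|x|)$. For every $\beta>\max\{\lambda,1\}/n$ it belongs to $W^{1,n}$ and $\exp(\lambda K)$ is integrable. It remains to show the sharpness of $(\mu-n)/n$ and the failure for $\mu=n$.

We use the following case of \cite[Theorem 3.1]{MS}. Let $U$ be a bounded open set of matrices, and suppose that finitely many splittings along rank-one segments take $A$ into $U$. Then on any bounded open set there is a Lipschitz map with boundary values $Ax+b$ and derivative a.e.\ in $U$. For $N\ge1$, let
\[
U=\{|A|<2\}\cup\{|A|<4N,\ \det A>1/2\}.
\]
The matrix with rows $(N\xi,0,\dots,0)$, $|\xi|=1$, has such a splitting. Choose an orthonormal basis $\eta_1,\dots,\eta_n$ with $\eta_2=\xi$, and split the rows $i\ge2$ successively into $\pm\eta_i$. In each resulting matrix, split the first row into $2N\xi+\eta_1$ and $-\eta_1$, with the sign of $\eta_1$ chosen so that the first choice has determinant $1$. The second choice is orthogonal, so both lie in $U$.

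Apply this to the affine pieces of $N\min\{1,(2-|x|_\infty)_+\}e_1$. We obtain a Lipschitz map $G_N$ with $DG_N\in U$ a.e., which vanishes outside $[-2,2]^n$ and equals $Ne_1$ on $[-1,1]^n$. For $\mu\ge n$, define
\[
f(x)=\sum_{j\ge2}\frac{\delta_j}{N_j}G_{N_j}(2^jx),\qquad
\delta_j=\frac{j^{-\mu/n}}{\log j},\qquad N_j^n=\frac{j}{\sqrt{\log j}} .
\]
On the shell $2^{-j}<|x|_\infty<2^{1-j}$ only the $j$th term is nonconstant. Hence $\int|Df|^n\le C\sum\delta_j^n<\infty$, and $f\in W^{1,n}$.

In this shell, take $K=1$ and $\Sigma=2|Df|^n$ where $|DG_{N_j}(2^jx)|<2$. In the rest of the shell take $K=2(4N_j)^n$ and $\Sigma=0$. Outside the shells let $K=1$ and $\Sigma=0$. Then \eqref{eq:main} holds. Since $N_j^n=o(j)$, the function $\exp(\lambda K)$ is locally integrable for every $\lambda>0$. Moreover,
\[
\int\Sigma\log^\mu(e+\Sigma)\le C\sum_{j\ge2}\frac{\delta_j^nj^\mu}{N_j^n}=C\sum_{j\ge2}\frac1{j\log^{n-1/2}j}<\infty .
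\]
On $|x|_\infty=2^{-j}$ we have $f(x)=(\delta_2+\dots+\delta_j)e_1$. If $\mu=n$, then $f$ is unbounded near $0$. If $\mu>n$, then
\[
\omega_f(0,2^{-j})\ge\sum_{i>j}\delta_i\ge\frac{c\,j^{-(\mu-n)/n}}{\log j},
\]
which excludes every exponent larger than $(\mu-n)/n$. This completes the proof of Theorem \ref{thm:exp}. \qed

\end{document}
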